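# A catalog sum rule for testing general relativity with galactic double white dwarfs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbital decay of galactic double white dwarfs is sensitive to deviations from general relativity at negative post-Newtonian order. Existing forecasts for the Laser Interferometer Space Antenna (LISA) reach the level of binary pulsars only with chirp masses known to 0.1%, and tidal and magnetic torques then bias the result by far more than the statistical error. We show that both obstacles can be avoided by comparing the gravitational-wave distances of the whole catalog with the distance to the Galactic center. For a steady, complete population we derive a sum rule in which all internal torques enter linearly, through the mean spin alone. With a suitable frequency weighting they cancel exactly whenever the mean spin is linear in the orbital frequency, which includes synchronized stars and stars at constant lag. For an inspiral rate of $0.02\,\mathrm{yr}^{-1}$ and a ten-year mission, we forecast a statistical error of $6\times10^{-8}$ on the dipole parameter with no mass prior. This matches PSR J1738+0333 and is about 90 times smaller than the tidal bias of the benchmark single binary. For arbitrary spin-up torques, a second weighting confines the bias to between zero and four times the mean moment-of-inertia correction, and we prove that the factor of four is optimal.

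## I. INTRODUCTION

General relativity (GR) agrees with all observations so far, but many alternative theories remain viable [1, 2]. Several of them change the rate at which a binary decays. Scalar dipole radiation does so at $-1$ post-Newtonian (PN) order, and a varying gravitational constant at $-4$PN order. The parametrized post-Einsteinian (ppE) framework [3] describes such effects by a coefficient $\gamma$ and a PN order $n$. At $n=-1$, the pulsar–white dwarf binary PSR J1738+0333 measures $\gamma$ to about $7\times10^{-8}$ [4]. The double pulsar is over a hundred times more precise [5], but it probes only neutron stars.

LISA will observe gravitational waves (GWs) from about $10^4$ double white dwarfs (DWDs), which extend these tests to pairs of white dwarfs (WDs). Littenberg and Yunes [6] showed that DWDs can constrain dipole radiation if their masses are measured independently. Barbieri *et al.* [7] studied a varying $G$ and found that a simulated population does little better than its best member. Lau, Yagi and Arras [8] found that pulsar-level sensitivity requires a 0.1% prior on the chirp mass, well beyond current measurements. They also showed that the bias from tidal synchronization and magnetic torques then far exceeds the statistical error. Related tidal biases are studied in [9, 10].

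Our approach draws on several known ideas. A chirping binary reveals its own distance [11], and such distances can map the Galaxy [12–14]. Electromagnetic data on an individual DWD can expose a tidal contribution to its decay [15]. A population scattered around the Galactic center locates that center, as in Shapley's use of globular clusters [16]. A sum over a steady population can be written as a time integral along each inspiral [17], and Seto [18] used this continuity to propose measuring the flux of DWDs through the LISA band. Finally, dynamical tides tend to hold the spin at a nearly constant lag behind the orbit, so that their effect depends mainly on the moment of inertia [19–21].

In this paper, we combine these ideas into a test of GR that needs neither masses nor a torque law. The torque on one binary at one moment can be arbitrarily large. Its time integral, however, is the spin that the stars have gained, and a steady catalog performs this integral. We derive the resulting sum rule, the optimal weighting that cancels the torques, and the sharp limit that remains when the torques are arbitrary. To our knowledge these results are new. All numbers are analytic forecasts.

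The paper proceeds as follows. Section II describes the orbital evolution. Section III derives the sum rule and the errors on $\gamma$. Section IV applies them to two theories, and Sec. V concludes. We set $G=c=1$.

## II. ORBITAL EVOLUTION

Consider a detached circular binary with chirp mass $\mathcal M$, GW frequency $f$ and orbital frequency $\Omega=\pi f$. Its orbital angular momentum and its radiation-reaction torque in GR are

$$
J=\mathcal M^{5/3}(\pi f)^{-1/3},\qquad \mathcal T=\frac{32}{5}\mathcal M^{10/3}(\pi f)^{7/3}. \tag{1}
$$

Let $S$ be the total angular momentum inside the two stars. Angular momentum balance gives

$$
\dot J+\dot S=-\mathcal T(1+\epsilon),\qquad \epsilon=\gamma x^n,\qquad x=(\pi\mathcal Mf)^{2/3}, \tag{2}
$$

where $\gamma$ is normalized as in [8]. We consider $n<0$. Since $\dot J=-J\dot f/3f$,

$$
\dot f=\dot f_{\rm GR}(1+\epsilon+\Delta),\qquad \dot f_{\rm GR}=\frac{3f\mathcal T}{J},\qquad \Delta=\frac{\dot S}{\mathcal T}. \tag{3}
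$$

The astrophysical effects considered in [8] fit into this description as follows.

1. *Tidal torques.* These move angular momentum from $J$ to $S$. For synchronized stars, $S=I\Omega$ with $I=I_1+I_2$, and to first order $\Delta$ equals [22]

$$
\Delta_I=\frac{3I\Omega}{J}=\frac{3I}{\mathcal M^3}x^2. \tag{4}
$$

   A realistic torque can vary by orders of magnitude over a small range of forcing frequency [19]. We therefore leave $S(t)$ free.

2. *Magnetic torques.* A unipolar inductor exerts opposite torques on the orbit and on the stellar spin [23]. It is thus included in $\dot S$ for any field strength.

3. *Quadrupolar deformations.* These correct Eq. (1) at 5PN order. They are much smaller at the frequencies we use, and we estimate them in Sec. III C.

The GW amplitude at distance $D$ is $A=4\mathcal M^{5/3}(\pi f)^{2/3}/D$. An observer who assumes point masses in GR infers the *chirp distance*

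$$
D_c\equiv\frac{5\dot f}{24\pi^2f^3A}=D\,(1+\epsilon+\Delta). \tag{5}
$$

The chirp mass has dropped out, and $D_c$ is exactly linear in the torque. As in [8], we neglect non-GR corrections to the amplitude.

For estimates we use a fiducial binary with masses $(0.25,0.5)M_\odot$, radii $(0.019,0.014)R_\odot$ and $I_A=0.2\,m_AR_A^2$. It has $\mathcal M=0.30M_\odot$, and at 3 mHz it has $x=5.8\times10^{-6}$ and $\Delta_I=0.03$.

## III. PARAMETER INFERENCE

### A. Sum rule

We select the inspiraling DWDs with $1\le u\le L$, where $u=f/f_1$ for a chosen lower frequency $f_1$. A subscript 1 on $J$, $\mathcal T$, $x$, $\Omega$ or $\epsilon$ denotes the value at $f_1$. We make three assumptions.

1. *Steady flow.* Binaries cross $f_1$ as a Poisson process of constant rate $\mathcal R$, and then traverse the window with $\dot f>0$. Each has an independent history, meaning its masses, structure and spin evolution, drawn from a fixed but unknown distribution. The crossing takes less than a Myr, over which $\mathcal R$ should change by only about $10^{-4}$ [18].

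2. *Centering.* Given its history and present frequency, the mean position of a binary is the Galactic center, at distance $R_0$. Positions are independent and have finite variance. Any mixture of disks, bulges and bars that is symmetric under inversion through the center qualifies.

3. *Completeness.* Every binary in the window is detected and has an unbiased estimate of $D_c$. Appendix B constructs such an estimate.

Let $\vartheta_i$ be the angle on the sky between source $i$ and the Galactic center. For a bounded weight $w(u)$ that vanishes outside the window, define

$$
X_i=\frac{D_{c,i}\cos\vartheta_i}{R_0}-1,\qquad Y=\sum_i w(u_i)X_i,\qquad Z=\sum_i w(u_i)\,x_i^n. \tag{6}
$$

Centering implies that $D\cos\vartheta$ has conditional mean $R_0$. Equation (5) then gives

$$
\mathbb E[X\mid\text{history},f]=\gamma x^n+\dot S/\mathcal T. \tag{7}
$$

The times since the sources crossed $f_1$ form a Poisson process of rate $\mathcal R$. Campbell's theorem [24] states that, for any quantity $g$ attached to each source,

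$$
\mathbb E\sum_i g_i=\mathcal R\Big\langle\int g\,dt\Big\rangle,\qquad {\rm Var}\sum_i g_i=\mathcal R\Big\langle\int g^2\,dt\Big\rangle. \tag{8}
$$

Here the integrals run along one inspiral, and the brackets average over histories, positions and noise. Applying this to $g=w(X-\gamma x^n)$, we find

$$
\mathbb E[Y-\gamma Z]=\mathcal R\Big\langle\int\frac{w}{\mathcal T}\,dS\Big\rangle. \tag{9}
$$

The torque no longer appears, only the accumulated spin.

To simplify Eq. (9), let $\tau=3f_1/8\dot f_{\rm GR}(f_1)=J_1/8\mathcal T_1$ be the point-mass time to merger from $f_1$. Define

$$
N=\mathcal R\langle\tau\rangle,\qquad \overline{g}=\frac{\langle\tau g\rangle}{\langle\tau\rangle},\qquad \mathcal S(u)=\overline{3S(u)/J_1},\qquad W(u)=\frac83\,w(u)\,u^{-7/3}. \tag{10}
$$

Thus $N$ is the number of point-mass binaries expected above $f_1$, and $\mathcal S$ is the dimensionless mean spin. Substituting $1/\mathcal T=8\tau u^{-7/3}/J_1$ in Eq. (9) gives our main result,

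$$
\boxed{\;\mathbb E[Y-\gamma Z]=NB,\qquad B=\int_1^L W(u)\,d\mathcal S(u).\;} \tag{11}
$$

Given Eqs. (1) and (2) and the three assumptions, this is exact. We have not expanded in $\epsilon$ or $\Delta$, and the torque may be erratic, resonant and different for every star. If a binary leaves the detached sample early, Eq. (11) still holds with its $S$ frozen from then on.

We estimate $\gamma$ by $\hat\gamma=Y/Z$. To normalize the weight, introduce the inner product

$$
(g|h)=\frac83\int_1^L g(u)\,h(u)\,u^{-11/3}\,du, \tag{12}
$$

and require $(w|u^{2n/3})=1$. Equation (3) can be rewritten as

$$
(1+\epsilon)\,dt=\frac83\,\tau\,u^{-11/3}du-\frac{dS}{\mathcal T}. \tag{13}
$$

Hence $\mathbb E Z=N\overline{x_1^n}$, up to relative corrections of order $\epsilon$ and $\mathcal S$. For large $N$, the bias of $\hat\gamma$ is therefore $B/\overline{x_1^n}$. In other words, $B$ is the bias on $\overline{\epsilon_1}=\gamma\overline{x_1^n}$.

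In practice $Z$ is evaluated with the apparent chirp masses inferred from $\dot f$. This slightly rescales $\hat\gamma$ but cannot produce a signal when $\gamma=0$.

### B. Statistical error

Suppose that the mean spin $\mathcal S(u)$ is a linear function of $u$ across the window. This is true for synchronized stars, for stars with constant lag $\Omega-\Omega_{\rm spin}$, for stars with constant $\Omega_{\rm spin}/\Omega$, and for stars that feel no torque. It also holds for any mixture of these, with arbitrary moments of inertia. Then $B$ is proportional to

$$
\int_1^L W\,du=(w|u^{4/3}). \tag{14}
$$

The torques therefore cancel, to all orders in their strength, if $(w|u^{4/3})=0$. This condition is also necessary for cancellation in a synchronized population.

By Eq. (8), $\sum_i w(u_i)^2X_i^2$ is an unbiased estimate of ${\rm Var}\,Y$, so the error bar can be read from the data. For a forecast, we assume that $X$ has a frequency-independent variance $v$, and that the mean square of $\epsilon+\Delta$ is much smaller than $v$. Then ${\rm Var}\,Y\simeq Nv\,(w|w)$.

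We minimize $(w|w)$ subject to the two constraints on $w$. Define the moments

$$
\mu_j=(u^{2j/3}|1)=\frac{4}{4-j}\Big[1-L^{-2(4-j)/3}\Big],\qquad \mu_4=\frac83\ln L. \tag{15}
$$

The solution is

$$
w_n=\frac{u^{2n/3}-c_n u^{4/3}}{\mathcal D_n},\qquad c_n=\frac{\mu_{n+2}}{\mu_4},\qquad \mathcal D_n=\mu_{2n}-\frac{\mu_{n+2}^2}{\mu_4}. \tag{16}
$$

Direct substitution verifies both constraints and gives $(w_n|w_n)=1/\mathcal D_n$. Any other admissible weight is $w_n+g$, with $g$ orthogonal to both powers of $u$ and hence to $w_n$. Its squared norm is larger by $(g|g)$, so $w_n$ is optimal. The statistical error is

$$
\Delta\gamma=\frac{1}{\overline{x_1^n}}\sqrt{\frac{v}{N\mathcal D_n}}. \tag{17}
$$

We take the window 3–9 mHz and a ten-year mission, for which Appendix B gives $v\simeq0.35$. We use the rate $\mathcal R=0.02\,{\rm yr}^{-1}$ adopted in [18], which is uncertain by a factor of a few. The fiducial binary has $\tau=0.81$ Myr, so $N=1.6\times10^4$.

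For $n=-1$ we have $\mu_{-2}=0.658$, $\mu_1=1.185$ and $\mu_4=2.930$. The error on $\overline{\epsilon_1}$ is then 1.1%, and at fixed $L$ and $v$,

$$
\Delta\gamma\simeq6.4\times10^{-8}\left(\frac{\mathcal R}{0.02\,{\rm yr}^{-1}}\right)^{-1/2}\left(\frac{f_1}{3\,{\rm mHz}}\right)^{2}. \tag{18}
$$

For comparison, the radiative decay of PSR J1738+0333 is measured to 13% at $x=5.5\times10^{-7}$ [4], which corresponds to $7\times10^{-8}$.

Table I compares Eq. (17) with the benchmark binary of [8], observed for the same ten years (Appendix A). The catalog is 8 to 220 times more precise than that binary with exactly known masses and a fitted moment of inertia. For $n\le-2$, it also improves on the idealized forecast with a 0.1% mass prior and no astrophysical effects.

**TABLE I.** Errors on $\gamma$. The last three columns refer to the single benchmark binary.

| $n$ | $\mathcal D_n$ | Catalog: no mass prior, torques canceled | Exact masses, $I$ fitted | 0.1% prior, torques ignored: statistical error | 0.1% prior, torques ignored: bias |
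|---|---|---|---|---|---|
| $-1$ | 0.179 | $6.4\times10^{-8}$ | $5.4\times10^{-7}$ | $3.6\times10^{-8}$ | $5.6\times10^{-6}$ |
| $-2$ | 0.193 | $3.6\times10^{-13}$ | $8.7\times10^{-12}$ | $7.8\times10^{-13}$ | $1.2\times10^{-10}$ |
| $-3$ | 0.192 | $2.1\times10^{-18}$ | $1.5\times10^{-16}$ | $1.7\times10^{-17}$ | $2.6\times10^{-15}$ |
| $-4$ | 0.185 | $1.2\times10^{-23}$ | $2.7\times10^{-21}$ | $3.6\times10^{-22}$ | $5.6\times10^{-20}$ |

### C. Systematic error

We now relax the idealizations for $n=-1$ and $L=3$. We quote biases on $\overline{\epsilon_1}$, to be compared with the 1.1% statistical error. Here

$$
W(u)=14.9\,(u^{-3}-0.405\,u^{-1}),\qquad \max|W|=W(1)=8.9. \tag{19}
$$

A small additional term $b\,u^{2k/3}$ in $D_c/D$ produces a bias $b\,r_k$, where

$$
r_k=(w_n|u^{2k/3})=\frac{\mu_{n+k}-c_n\mu_{2+k}}{\mathcal D_n}. \tag{20}
$$

We will need $r_0=0.88$, $r_{2/5}=0.79$ and $r_5=-7.7$. We write $\bar\Delta_I$ for the average of $\Delta_I$ at $f_1$, and take $\bar\Delta_I=0.03$ in estimates.

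*Drifting lag.* Write $\mathcal S=\bar\Delta_I[u-\lambda(u)]$. Then $\lambda$ is the mean of $(\Omega-\Omega_{\rm spin})/\Omega_1$, with each star weighted by $\tau I_A/J_1$. Equation (11) gives

$$
B=-\bar\Delta_I\int W\,d\lambda,\qquad |B|\le8.9\,\bar\Delta_I\int|d\lambda|. \tag{21}
$$

Fuller and Lai [19] find an average torque proportional to $\Omega^4(\Omega-\Omega_{\rm spin})^5$, with synchronization starting near an orbital period of one hour. Equating this torque to $I\dot\Omega\propto\Omega^{11/3}$ gives $\lambda\simeq0.2\,u^{-1/15}$. Hence $B\simeq(0.2/15)\,r_{2/5}\bar\Delta_I=0.03\%$. More generally, any monotonic 10% drift of this mean lag gives $|B|\lesssim0.5\%$.

*Early contact and late synchronization.* Let $K(u)=\int_1^uW\,du'$. Because $W$ changes sign once and integrates to zero, $K\ge0$. Its maximum is 1.71, at $u=1.57$.

Suppose that stars carrying a fraction $q$ of $\bar\Delta_I$ leave the sample at $u_e$. They contribute $B=q\bar\Delta_IK(u_e)$. This is positive, so it can only weaken an upper limit on dipole radiation. Stars that begin to follow the orbit only at $u_e$ contribute the same amount with the opposite sign. Either effect stays below the statistical error for $q\lesssim0.2$.

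Cold WDs heavier than about $0.2M_\odot$ remain detached up to 9 mHz [18], but hot low-mass WDs may not.

*Quadrupolar deformations.* With a Love number $k_2\simeq0.14$, the tidal term in Eq. (10) of [8] is about $5\times10^{-4}$ for the fiducial binary at $f_1$. Multiplying by $r_5$ gives a bias of about $-0.4\%$. The other 5PN terms are of the same order or smaller.

*Distance scale.* The distance $R_0=8.28$ kpc is known to 0.4% [25], which contributes 0.35%. An error in the amplitude calibration or an offset of the population's centroid enters through the same coefficient $r_0$. An offset of 100 pc along the line of sight would equal the statistical error.

*Accelerations.* A Galactic acceleration [26] of $2\times10^{-9}\,{\rm m\,s^{-2}}$ changes $\dot f$ by less than $10^{-3}$ at $f_1$. Randomly directed accelerations from third bodies have zero mean. They add only variance, provided that they do not remove sources from the sample.

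Adding the 5PN and $R_0$ terms to the statistical error in quadrature gives 1.2%, or $\Delta\gamma\simeq7\times10^{-8}$.

### D. Parameter estimation with arbitrary torques

We now drop the assumption on the shape of $\mathcal S(u)$. We require only that

$$
dS\ge0,\qquad 0\le S\le I\Omega. \tag{22}
$$

These conditions hold if the stars start with prograde, subsynchronous spins and each torque has the sign of $\Omega-\Omega_{\rm spin}$. They place no limit on the size of the torque or on the magnetic field. They imply that $\mathcal S$ is nondecreasing, with $0\le\mathcal S(u)\le\bar\Delta_Iu$.

Choose $W$ to be constant, and set $p=(1-2n)/3$. The normalization $(w|u^{2n/3})=1$ fixes $W=p/(1-L^{-p})$. Equation (11) becomes $B=W[\mathcal S(L)-\mathcal S(1)]$, so

$$
0\le B\le\frac{pL}{1-L^{-p}}\,\bar\Delta_I. \tag{23}
$$

The coefficient is smallest at $L^p=1+p$. For that window,

$$
\boxed{\;0\le B\le C_n\bar\Delta_I,\qquad C_n=(1+p)^{1+1/p}.\;} \tag{24}
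$$

Since $B\ge0$, an upper limit on $\gamma$ needs no information about the stars beyond Eq. (22). A two-sided interval needs only an upper bound on $\bar\Delta_I$.

For dipole radiation, $L=2$, $C_{-1}=4$ and $w=\tfrac34u^{7/3}$. Then $(w|w)=9/4$, and the forecast statistical error in the window 3–6 mHz is $4\times10^{-8}$. After centering the interval, the worst-case bias on $\gamma$ is $3.5\times10^{-7}$. This is 16 times smaller than the bias that ordinary synchronization causes in the benchmark binary.

The constant $C_n$ cannot be improved. To see this, take a population of identical binaries with no spins or torques, and with $0<\epsilon_1\le C_n\Delta_I(f_1)$. Compare it with a population in GR that has the same masses and positions, with $S=0$ at $f_1$ and the torque

$$
\dot S=\mathcal T\epsilon_1u^{2n/3}, \tag{25}
$$

shared between the stars in proportion to their moments of inertia. By Eq. (3), the two populations emit identical signals at every $f\ge f_1$. In the second population,

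$$
\frac{3S(u)}{J_1}=\int_1^u\frac{\epsilon_1u'^{\,-1-p}}{1+\epsilon_1u'^{\,2n/3}}\,du'\le\epsilon_1\frac{1-u^{-p}}{p}\le\Delta_I(f_1)\,u. \tag{26}
$$

The last step uses $C_n=\min_{u>1}pu/(1-u^{-p})$. The torque in Eq. (25) therefore satisfies Eq. (22).

It follows that no analysis of GW data above $f_1$ can distinguish $\epsilon_1=0$ from any value up to $C_n\Delta_I$ using Eq. (22) alone. This remains true with exact masses and no noise. Equation (24) attains this limit to leading order in $\Delta_I$, so the higher precision of Sec. III B necessarily requires some further assumption on the spins.

## IV. APPLICATION TO SCREENED MODIFIED GRAVITY AND A VARYING $G$

In screened modified gravity, dipole radiation gives [8, 27]

$$
\gamma=\frac{5}{192}\,\eta^{2/5}\left(\frac{\Phi_{\rm VEV}}{M_{\rm Pl}}\right)^2\left(\frac{R_1}{m_1}-\frac{R_2}{m_2}\right)^2. \tag{27}
$$

Here $\eta$ is the symmetric mass ratio, $\Phi_{\rm VEV}$ is the background scalar field and $M_{\rm Pl}$ is the reduced Planck mass. The coefficient $\gamma$ now differs between binaries. The derivation of Eq. (11) is unchanged if $\gamma Z$ is replaced by $\sum_iw(u_i)\gamma_ix_i^n$, so $\hat\gamma$ measures a population mean. All $\gamma_i$ are nonnegative and cannot cancel one another.

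For the fiducial binary, $R_1/m_1-R_2/m_2=2.3\times10^4$. Equation (18) then corresponds to a sensitivity $\Phi_{\rm VEV}/M_{\rm Pl}\simeq9\times10^{-8}$. For equal stellar parameters, this is nine times below the false signal that the single-binary tidal bias would produce. It does not surpass the limit of a few times $10^{-8}$ from PSR J1738+0333 [27], whose WD is unusually large.

If $G$ varies, conservation of orbital angular momentum adds $2\dot G/G$ to $\dot f/f$. This is an $n=-4$ term with $\epsilon_1=(16/3)\,\tau\,\dot G/G$. Equation (17) gives

$$
\Delta(\dot G/G)\simeq2.5\times10^{-9}\,{\rm yr}^{-1}. \tag{28}
$$

This is about 400 times smaller than the forecast of $10^{-6}\,{\rm yr}^{-1}$ for LISA DWDs in [7]. Solar system limits remain far tighter [1].

## V. SUMMARY AND CONCLUSION

We have derived a sum rule for the chirp distances of galactic DWDs in which tidal and magnetic torques enter only through the mean spin. If that spin is linear in frequency, the torques cancel exactly. The forecast error on the dipole parameter is then $6\times10^{-8}$, at the level of PSR J1738+0333, with no mass measurement. If the spin-up history is arbitrary, the bias obeys the optimal bound in Eq. (24). The precise mass priors and torque modeling that a single binary requires [8] are therefore not needed for the catalog.

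The method relies instead on assumptions about the population. Its centroid must lie within about 100 pc of the Galactic center, and selection effects must be controlled to a few tenths of a percent. Like [8], we have treated only detached binaries. Mass-transferring systems that still have $\dot f>0$ would contaminate the sample and require separate study. We have not tested the estimator on mock catalogs, which is the natural next step.

## Appendix A: Errors for a single binary

Suppose that $\Delta\propto x^k$. Differentiating Eq. (3) along the inspiral gives, to first order,

$$
\ddot f=\ddot f_{\rm GR}\left[1+\left(2+\frac{2n}{11}\right)\epsilon+\left(2+\frac{2k}{11}\right)\Delta\right],\qquad \beta\equiv\frac{f\ddot f}{\dot f^2}=\frac{11}{3}+\frac23(n\epsilon+k\Delta). \tag{A1}
$$

Equations (4) and (6) of the arXiv version of [8] have 1 in place of the leading 2 in each parenthesis. The case $n=0$ confirms Eq. (A1): a constant $\epsilon$ only rescales the chirp mass and must leave $\beta$ unchanged. We use Eq. (A1) in Table I.

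Let the signal-to-noise ratio $\rho$ accumulate uniformly over a time $T$, and neglect correlations with the sky position. The phase contains the term $\pi\ddot ft^3/3$. The part of $t^3$ orthogonal to $1$, $t$ and $t^2$ is a Legendre polynomial with root-mean-square value $T^3/(20\sqrt7)$. The Fisher error is thus

$$
\sigma_{\ddot f}=\frac{60\sqrt7}{\pi\rho T^3}. \tag{A2}
$$

The benchmark binary of [8] has $f=18.5$ mHz, $\mathcal M=0.35M_\odot$ and $\rho=95\sqrt{T/{\rm yr}}$. Hence $x=2.16\times10^{-5}$ and $\ddot f=4.0\times10^{-25}\,{\rm s}^{-3}$. For $T=10$ yr, $\sigma_\beta=0.050$, and the error on $\dot f$ is negligible. Two $0.4M_\odot$ stars of radius $0.015R_\odot$ give $\Delta_I=0.26$. At first order in $\Delta_I$, there are four cases.

1. With no mass prior and torques ignored, $\sigma_\epsilon=3\sigma_\beta/2|n|$. For $n=-1$ this gives $\Delta\gamma=1.6\times10^{-6}$, and the bias on $\epsilon$ is $-2\Delta_I$.
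2. With a 0.1% mass prior and torques ignored, $\dot f$ determines $\epsilon+\Delta$. Then $\sigma_\epsilon=(5/3)\times10^{-3}$, and the bias is $\Delta_I$.
3. With exact masses and $I$ fitted, $\dot f$ fixes $\epsilon+\Delta$ and $\beta$ fixes $n\epsilon+2\Delta$. Then $\sigma_\epsilon=3\sigma_\beta/[2(2-n)]$.
4. With both $\mathcal M$ and $I$ free, $\dot f$ and $\ddot f$ cannot determine $\epsilon$.

## Appendix B: Chirp distances and completeness

The amplitude $A$ is nearly degenerate with the inclination $\iota$ for face-on binaries, which can bias $D_c$. We avoid this by using the total polarization amplitude

$$
H=\sqrt{A_+^2+A_\times^2}=\frac A2\sqrt{1+6\cos^2\iota+\cos^4\iota}. \tag{B1}
$$

Assume that orientations are isotropic and independent of position and history. Then

$$
\kappa\equiv\mathbb E\frac AH=\int_0^1\frac{2\,dz}{\sqrt{1+6z^2+z^4}}=1.311,\qquad \mathbb E\frac{A^2}{H^2}=\int_0^1\frac{4\,dz}{1+6z^2+z^4}=1.896. \tag{B2}
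$$

The estimate

$$
\hat D_c=\frac{5\dot f}{24\pi^2f^3\kappa H} \tag{B3}
$$

is therefore unbiased over orientations, with fractional variance $1.896/\kappa^2-1=0.103$. Since $H$ is the norm of four coefficients on which the signal depends linearly, $1/H$ is smooth at all inclinations. Noise then biases $\hat D_c$ only at relative order $\rho^{-2}$. This is at most a few times $10^{-3}$ for a typical source, and it can be subtracted using the measurement covariance.

To estimate $v$, we place 75% of the binaries in an exponential disk with scale length $R_d=2.5$ kpc. Its variance along the Sun–center axis is $3R_d^2$. We place the rest in a bulge of root-mean-square depth 1 kpc. The total variance is $0.209R_0^2$. Allowing a further 10% measurement scatter gives

$$
v=1.209\times1.103\times1.01-1\simeq0.35. \tag{B4}
$$

This Galaxy model affects only the forecast error, not the sum rule.

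For completeness we use $\rho^2=H^2T/S_n$, with $\sqrt{S_n}\simeq1.75\times10^{-20}\,{\rm Hz}^{-1/2}$ at 3 mHz [28]. In ten years, the fiducial binary reaches $\rho\simeq36$ at the Galactic center, averaged over orientation. It reaches $\rho\simeq8$ when edge-on at 20 kpc. Some lighter, distant, edge-on systems will still be missed near $f_1$.

If the missed sources number $qN$ and have $X\simeq1$, they shift $\overline{\epsilon_1}$ by at most about $w(1)\,q=3.3q$. Weighting each detected source by the inverse of its detection probability over orientations restores the expectation value in Eq. (11). This works for every binary that is detectable face-on, where the signal is $\sqrt8$ times louder than edge-on. Alternatively, one can raise $f_1$ at the cost given by Eq. (18).
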